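\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\F}{\mathcal{F}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\vrule width4pt height6pt depth1.5pt\medskip}

\begin{document}

\title{Flat bilinear forms and shape operators\\ of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A symmetric bilinear form $\alpha\colon V\times V\to W$ on an $n$-dimensional real vector space, with values in a Euclidean space, is called \emph{flat} if
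$$
\<\alpha(X,Y),\alpha(Z,T)\>=\<\alpha(X,T),\alpha(Z,Y)\>
$$
for all $X,Y,Z,T\in V$. This is the Gauss equation of a flat Euclidean submanifold, and it is the algebraic basis of Cartan's theory \cite{Ca} of submanifolds of constant curvature. Assume that $\alpha$ has trivial nullity. Then the dimension $r$ of the span of its values, the \emph{rank} of $\alpha$, lies between $n$ and $d=n(n+1)/2$. Cartan proved that if $r=n$, or if $n\le 3$, then that span has an orthonormal basis along which all components of $\alpha$ have rank one. He added, without explanation, that this ceases to be true for $n>3$.

Zafindratafa \cite{Za} confirmed Cartan's assertion with a form on $\R^4$ of rank six that has no component of rank one. The problem of deciding for which $n$ and $r$ Cartan's conclusion survives was recently taken up by Morvan \cite{Mv}. He also considered the weaker conclusion in which the basis need not be orthonormal. For $n=4$, using results of Blekherman \cite{Bl}, he showed that Cartan's conclusion holds for $r=5$ and fails for $r\ge 6$. He also showed that the weaker one fails for $r=6,7$ and holds again for $r=9,10$. The case $r=8$ was left as a conjecture. For $n>4$ he treated $r=n+1$ under an additional hypothesis.

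In this paper we settle the problem for all $n$ and $r$. For $n\ge4$, \emph{Cartan's conclusion holds for every flat form with trivial nullity and rank $r$ if and only if $r\le n+1$, and the weaker conclusion holds for all of them if and only if $r\le n+1$ or $r\ge d-2$}. In particular, the conjecture for $(n,r)=(4,8)$ is true, and no additional hypothesis is needed for $r=n+1$. We begin by translating the question into one about real zeros of quadrics. After that we deal with the two ends of the range, and construct counterexamples for all the remaining ranks. In the last section we show that Cartan's assertion also holds for actual submanifolds: for every $n\ge4$ there are flat submanifolds $M^n\subset\R^d$ without a shape operator of rank one at any point.

\section{Flat forms and quadrics}

This section fixes the terminology, states the main result and collects the elementary facts used later.\vspace{1.5ex}

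Let $\alpha\colon V\times V\to W$ be flat. We always assume that its values span $W$, so that $r=\dim W$. The \emph{nullity} of $\alpha$ is
$$
N(\alpha)=\{X\in V:\alpha(X,Y)=0\mbox{ for all }Y\in V\}.
$$
Since $\alpha$ descends to $V/N(\alpha)$, nothing is lost by asking that $N(\alpha)=0$. The components $A_\xi=\<\alpha(\cdot\,,\cdot),\xi\>$, $\xi\in W$, form an $r$-dimensional subspace $\F\subset S^2V^*$.

\begin{definition}{\em We say that $\alpha$ is of \emph{Cartan type} if there are an orthonormal basis $\nu_1,\ldots,\nu_r$ of $W$ and $\omega_1,\ldots,\omega_r\in V^*$ such that
$$
\alpha(X,Y)=\sum_{i=1}^r\omega_i(X)\omega_i(Y)\nu_i .
$$
It is of \emph{weak Cartan type} if $\F$ is spanned by forms of rank one.}
\end{definition}

Replacing $\nu_i$ by $-\nu_i$ where needed, we see that $\alpha$ is of Cartan type as soon as all the $A_{\nu_i}$ have rank one for some orthonormal basis.

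\begin{theorem}\label{main}
Let $n\ge4$ and $n\le r\le d=n(n+1)/2$. Consider the flat forms on $\R^n$ with trivial nullity and rank $r$.
\begin{itemize}
\item[(i)] They are all of Cartan type if and only if $r\le n+1$.
\item[(ii)] They are all of weak Cartan type if and only if $r\le n+1$ or $r\ge d-2$.
\end{itemize}
\end{theorem}

The theorem is the union of Propositions \ref{low}, \ref{high} and \ref{counter} below.\vspace{1.5ex}

As in \cite{Mv}, we encode a flat form in a functional on quartics. Regard $S^kV$ as the space of homogeneous polynomials of degree $k$ on $V^*$, and $\alpha$ as a linear map $S^2V\to W$. Flatness means that there is a linear functional $\ell\colon S^4V\to\R$ with
\begin{equation}\label{ell}
\ell(pq)=\<\alpha(p),\alpha(q)\>,\qquad p,q\in S^2V.
\end{equation}
We call a functional on $S^4V$ \emph{positive} if it is nonnegative on squares. Every positive functional arises from a flat form, namely, from the projection of $S^2V$ onto its quotient by
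$$
I=\{q\in S^2V:\ell(q^2)=0\},
$$
endowed with the inner product (\ref{ell}). We refer to $I=\ker\alpha$ as the \emph{kernel} of $\ell$. It has dimension $d-r$, and $\F$ is its annihilator. Set
$$
Z(I)=\{\omega\in V^*:q(\omega)=0\mbox{ for all }q\in I\}.
$$

\begin{lemma}\label{basic} The following holds:
\begin{itemize}
\item[(i)] $\omega\otimes\omega\in\F$ if and only if $\omega\in Z(I)$. Hence $\alpha$ is of weak Cartan type if and only if every quadric that vanishes on $Z(I)$ belongs to $I$.
\item[(ii)] $\ell(qp)=0$ for $q\in I$ and $p\in S^2V$. If $\ell(\sum_j p_j^2)=0$, then all $p_j\in I$.
\item[(iii)] If $N(\alpha)=0$, then every nonzero element of $I$ is indefinite.
\item[(iv)] If $\alpha$ is of Cartan type, then $\ell(P)\ge0$ for every nonnegative quartic~$P$.
\end{itemize}
\end{lemma}

\proof Part $(i)$ holds because $\omega\otimes\omega$ acts on $S^2V$ by evaluation at $\omega$, and $(ii)$ is clear from (\ref{ell}). If $\sum_jX_j^2\in I$, then $\ell(\sum_j(X_jY)^2)=0$ for all $Y\in V$. Thus $X_j\in N(\alpha)$, which gives $(iii)$. For a form of Cartan type we have $\ell(P)=\sum_iP(\omega_i)$, and $(iv)$ follows.\qed

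The next fact is well known; see \cite{Mo}. It shows that $r\ge n$.

\begin{lemma}\label{regular}
If $N(\alpha)=0$, there is $X\in V$ such that $B_X=\alpha(X,\cdot)$ is injective.
\end{lemma}

\proof Take $X$ with $B_X$ of maximal rank, and let $Y\in\ker B_X$ and $Z\in V$. For $t\neq0$ the vector $\alpha(Z,Y)=t^{-1}B_{X+tZ}Y$ lies in the image of $B_{X+tZ}$. These images have constant dimension for small $t$, and so $\alpha(Z,Y)\in B_X(V)$. On the other hand,
$$
\<\alpha(Z,Y),B_XT\>=\<\alpha(Z,T),B_XY\>=0
$$
for all $T\in V$. Therefore $\alpha(Z,Y)=0$ for all $Z$, that is, $Y=0$.\qed

\section{Forms of low rank}

Here we extend Cartan's theorem from $r=n$ to $r=n+1$.\vspace{1.5ex}

For $r=n$ the classical argument produces a commuting family of symmetric operators; see \cite{Ca}, \cite{Mo}, and \cite{CF} for its counterpart in the theory of moments. For $r=n+1$ these operators need not commute. We show that they can be extended to commuting operators on a space with one more dimension.

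\begin{proposition}\label{low}
A flat form with trivial nullity and rank $r\le n+1$ is of Cartan type.
\end{proposition}

Fix $X$ as in Lemma \ref{regular} and identify $V$ with $B_X(V)\subset W$. Then $V$ inherits an inner product and $\alpha(X,Y)=Y$. If $r=n+1$, let $\eta\in W$ be a unit vector orthogonal to $V$ and write
\begin{equation}\label{split}
\alpha(Y,Z)=M_YZ+\<AY,Z\>\eta,
\end{equation}
where $M_Y$ and $A$ are endomorphisms of $V$. If $r=n$, the last term is absent and we set $A=0$. Clearly $A$ is symmetric, $M_YZ=M_ZY$ and $M_YX=Y$. Each $M_Y$ is symmetric since $\<M_YZ,T\>=\ell(XYZT)$. Flatness amounts to
\begin{equation}\label{comm}
[M_Y,M_Z]T=\<AY,T\>AZ-\<AZ,T\>AY.
\end{equation}

\begin{lemma}\label{phi}
If $\rank\,A\ge2$, there is $\varphi\in V^*$ such that
\begin{equation}\label{codazzi}
M_YAZ-M_ZAY=\varphi(Y)AZ-\varphi(Z)AY.
\end{equation}
\end{lemma}

\proof Denote the left hand side by $\Theta(Y,Z)$. Write $(u\otimes v)T=\<v,T\>u$ and $u\cdot v=u\otimes v+v\otimes u$. Then (\ref{comm}) reads $[M_Y,M_Z]=AZ\otimes AY-AY\otimes AZ$, and hence
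$$
[M_T,[M_Y,M_Z]]=(M_TAZ)\cdot AY-(M_TAY)\cdot AZ.
$$
Thus the Jacobi identity gives
\begin{equation}\label{jacobi}
\Theta(Y,Z)\cdot AT+\Theta(Z,T)\cdot AY+\Theta(T,Y)\cdot AZ=0.
\end{equation}
We read this as an identity in the polynomial ring generated by $V$.

Let $k=\rank\,A$. Take a basis $e_1,\ldots,e_n$ of $V$ such that the vectors $u_i=Ae_i$ are linearly independent for $i\le k$ and vanish for $i>k$. Set $\Theta_{ij}=\Theta(e_i,e_j)$. If $i,j>k$, then $\Theta_{ij}=0$. If $i>k$ and $j,l\le k$, then (\ref{jacobi}) gives $\Theta_{ij}\cdot u_l=\Theta_{il}\cdot u_j$. Since $k\ge2$, unique factorization yields a number $\varphi_i$ such that $\Theta_{ij}=\varphi_iu_j$ for all $j\le k$. In other words, there is a linear form $\varphi$ on $\ker A$ with
\begin{equation}\label{kernel}
M_TAZ=\varphi(T)AZ,\qquad T\in\ker A,\;\;Z\in V.
\end{equation}

Now let $i,j\le k$ be distinct. We claim that $\Theta_{ij}\in\spa\{u_i,u_j\}$. If $k\ge3$, choose a third index $l\le k$. By (\ref{jacobi}) the product $\Theta_{ij}\cdot u_l$ belongs to the prime ideal generated by $u_i$ and $u_j$, and the claim follows. If $k=2$, we obtain from (\ref{kernel}) that
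$$
\<\Theta_{12},T\>=\<M_Tu_2,e_1\>-\<M_Tu_1,e_2\>
=\varphi(T)\big(\<Ae_2,e_1\>-\<Ae_1,e_2\>\big)=0
$$
for all $T\in\ker A$. Hence $\Theta_{12}$ lies in the image of $A$, as claimed.

Thus $\Theta_{ij}=a_{ij}u_j-a_{ji}u_i$ for certain numbers $a_{ij}$. If $i,j,l\le k$ are distinct, the coefficient of $u_j\cdot u_l$ in (\ref{jacobi}) gives $a_{ij}=a_{il}$. Therefore $\varphi_i=a_{ij}$ does not depend on $j$, and the form defined by $\varphi(e_i)=\varphi_i$, $1\le i\le n$, satisfies~(\ref{codazzi}).\qed

We can now prove Proposition \ref{low}.\medskip

\proof Suppose first that $\rank\,A\le1$. By (\ref{comm}) the $M_Y$ commute. Hence there are an orthonormal basis $\nu_1,\ldots,\nu_n$ of $V$ and $\omega_i\in V^*$ such that $M_Y\nu_i=\omega_i(Y)\nu_i$. Then
$$
M_YZ=M_YM_ZX=\sum_i\omega_i(Y)\omega_i(Z)\<X,\nu_i\>\nu_i.
$$
By (\ref{split}), the components of $\alpha$ along the $\nu_i$ and along $\eta$ have rank at most one. None of them vanishes because the values of $\alpha$ span $W$.

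Suppose now that $\rank\,A\ge2$. With $\varphi$ as in Lemma \ref{phi}, define symmetric endomorphisms $\tilde M_Y$ of $W=V\oplus\R\eta$ by
$$
\tilde M_YZ=\alpha(Y,Z),\quad Z\in V,\qquad\mbox{and}\qquad
\tilde M_Y\eta=AY+\varphi(Y)\eta.
$$
For $T\in V$ we have
$$
\tilde M_Y\tilde M_ZT=M_YM_ZT+\<AZ,T\>AY+\<M_ZAY+\varphi(Y)AZ,T\>\eta.
$$
By (\ref{comm}) and (\ref{codazzi}) this is symmetric in $Y$ and $Z$. Thus the skew-symmetric operator $[\tilde M_Y,\tilde M_Z]$ vanishes on the hyperplane $V$, and so it is zero. Take an orthonormal basis of $W$ with $\tilde M_Y\nu_i=\omega_i(Y)\nu_i$. Since $\alpha(Y,Z)=\tilde M_Y\tilde M_ZX$, we obtain
$$
\alpha(Y,Z)=\sum_{i=1}^{n+1}\omega_i(Y)\omega_i(Z)\<X,\nu_i\>\nu_i,
$$
and we conclude as before.\qed

\section{Forms of high rank}

We turn to the other end of the range, where $I$ is at most a pencil of quadrics.

\begin{proposition}\label{high}
A flat form with trivial nullity and rank $r\ge d-2$ is of weak Cartan type.
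\end{proposition}

We use two classical facts. The first is the theorem of Finsler and Calabi~\cite{Cl}: if two real quadratic forms in at least three variables have no common nontrivial zero, then some linear combination of them is definite. The second is contained in Theorem 4.5.1 of \cite{BCR}: the zero set of an irreducible real polynomial $P$ that changes sign contains a smooth hypersurface on which $dP\neq0$, and any polynomial that vanishes on a nonempty open piece of this hypersurface is divisible by $P$.

Suppose that $I=\spa\{q_1,q_2\}$ has dimension two and that $0\ne\omega_0\in Z(I)$. Let $U\subset V$ be the kernel of $\omega_0$, and take $T\in V$ with $\omega_0(T)=1$. We write the points of $V^*$ as $(t,y)\in\R\times U^*$, so that $\omega_0=(1,0)$. Then
\begin{equation}\label{normal}
q_i=tL_i(y)+Q_i(y),\qquad i=1,2,
\end{equation}
where $L_i\in U$ and $Q_i\in S^2U$. We say that $\omega_0$ is a \emph{regular zero} if the differentials $L_i=dq_i(\omega_0)$ are linearly independent.

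\begin{lemma}\label{zero}
Let $\ell$ be a positive functional whose kernel $I$ has dimension two. If all nonzero elements of $I$ are indefinite, then $I$ has a regular zero.
\end{lemma}

\proof We use induction on $n$. For $n=2$ we show that the hypothesis cannot hold. In this case $I$ is the kernel of a symmetric bilinear form $b$ on $V$, viewed as a functional on $S^2V$. Since $I$ contains no nonzero square, $b$ is definite. For a basis $X,Y$ orthonormal for $\pm b$ we have $X^2-Y^2\in I$ and $XY\in I$. Now the identity
$$
(X^2+Y^2)^2=(X^2-Y^2)^2+4(XY)^2
$$
and Lemma \ref{basic} give $X^2+Y^2\in I$, a contradiction.

Let $n\ge3$. By the theorem of Finsler and Calabi there is $0\neq\omega_0\in Z(I)$, and we may write (\ref{normal}). If $L_1$ and $L_2$ are independent, there is nothing to prove. If both vanish, then $I\subset S^2U$ is the kernel of the restriction of $\ell$ to $S^4U$. By induction there is a regular zero $y\in U^*$, and $(0,y)$ is a regular zero in $V^*$.

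Otherwise, we may assume that $L_1\neq0=L_2$. Then $Q_2=q_2$ is indefinite, so it is either irreducible or the product of two independent linear forms. In both cases there is $y\in U^*$ with $Q_2(y)=0$, $dQ_2(y)\neq0$ and $L_1(y)\neq0$. At the point $(-Q_1(y)/L_1(y),y)\in Z(I)$ we have
$$
\partial q_1/\partial t\neq0,\qquad \partial q_2/\partial t=0,\qquad dq_2\neq0.
$$
Hence this point is a regular zero.\qed

We now prove Proposition \ref{high}. The idea is the classical one of projecting the base locus of the pencil from one of its points onto a cubic hypersurface. Positivity of $\ell$ forces this cubic to have enough real points.\medskip

\proof Let $p$ be a quadric that vanishes on $Z(I)$. By Lemma \ref{basic} we have to show that $p\in I$, and we know that the nonzero elements of $I$ are indefinite. The case $I=0$ is trivial. If $I=\R q$, then $q$ is square-free and its irreducible factors change sign. Thus $q$ divides $p$.

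Assume that $\dim I=2$. Take a regular zero $\omega_0$ by Lemma \ref{zero}, and write~(\ref{normal}). Near $\omega_0$ the set $Z(I)$ is a submanifold of codimension two on which $p$ vanishes. Hence $dp(\omega_0)\in\spa\{L_1,L_2\}$. After subtracting an element of $I$ we may suppose that $p\in S^2U$, and we prove that then $p=0$.

Consider the cubic
\begin{equation}\label{cubic}
C=L_1Q_2-L_2Q_1=L_1q_2-L_2q_1\in S^3U
\end{equation}
and the subspace $\Lambda=\{L_1=L_2=0\}$ of codimension two in $U^*$. If $C(y)=0$ and $y\notin\Lambda$, then (\ref{normal}) shows that $(t,y)\in Z(I)$ for some $t$. Therefore
\begin{equation}\label{vanish}
p=0\quad\mbox{on}\quad\{C=0\}\setminus\Lambda.
\end{equation}
If $C=0$, it follows that $p=0$.

Let $C\neq0$. We claim that $C$ has no semidefinite quadratic factor. Otherwise $C=m\sum_jR_j^2$ for nonzero $m,R_j\in U$. By (\ref{cubic}) and Lemma \ref{basic},
$$
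\ell\Big(\sum_j(mR_j)^2\Big)=\ell(mC)=\ell(mL_1q_2)-\ell(mL_2q_1)=0.
$$
Hence $0\neq mR_j\in I\cap S^2U$. But $I\cap S^2U=0$ since $L_1$ and $L_2$ are independent, and the claim is proved.

It follows that $C$ is square-free, and that each of its irreducible real factors has odd degree or is an indefinite quadric. So all of them change sign. Since $\Lambda$ has codimension two, (\ref{vanish}) implies that each of them divides $p$. Thus the cubic $C$ divides the quadric $p$, and $p=0$.\qed

For $n=4$ we have $d-2=8$, which settles the case left open in \cite{Mv}.

\begin{corollary}
The components of a flat form on $\R^4$ of rank eight span a space that has a basis of forms of rank one.
\end{corollary}

\proof The nullity is trivial, since otherwise the rank would be at most six.\qed

\section{The remaining ranks}

In this section we show that the bounds in the last two sections are optimal. All counterexamples are built from a single form on $\R^4$. It is the one given by the first six matrices in the examples of \cite{Mv}, and we verify the properties that we need.

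\begin{example}\label{ex}{\em Let $x_1,\ldots,x_4$ be a basis of $\R^4$. Define $\ell_0$ on quartics by
$$
\ell_0(x_1^4)=\ell_0(x_2^4)=\ell_0(x_3^4)=2,\qquad\ell_0(x_4^4)=3/4,
$$
$$
\ell_0(x_i^2x_j^2)=\ell_0(x_1x_2x_3x_4)=1,\qquad i\neq j,
$$
and by zero on the other monomials. For $p=\sum_ia_ix_i^2+\sum_{i<j}b_{ij}x_ix_j$ and $s=a_1+a_2+a_3$ we have
$$
\ell_0(p^2)=\sum_{i=1}^3\Big(a_i+\frac s3+\frac{a_4}2\Big)^2
+(b_{12}+b_{34})^2+(b_{13}+b_{24})^2+(b_{14}+b_{23})^2.
$$
Hence $\ell_0$ is positive of rank six, and its kernel $I_0$ is spanned by
$$
q_1=x_1x_2-x_3x_4,\qquad q_2=x_1x_3-x_2x_4,\qquad q_3=x_1x_4-x_2x_3,
$$
$$
q_4=x_1^2+x_2^2+x_3^2-4x_4^2.
$$
Writing $|x|^2=\sum_ix_i^2$, we have $\ell_0(|x|^2L^2)>0$ for every linear form $L\neq0$. Thus the nullity is trivial.

Moreover, $Z(I_0)=0$. In fact, consider a common zero of $q_1,q_2,q_3$. If $x_4=0$, then at most one coordinate is nonzero, and $q_4=0$ only at the origin. If $x_4=1$, then $x_1,x_2,x_3$ are all zero or all $\pm1$, and $q_4$ equals $-4$ or $-1$.}
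\end{example}

\begin{proposition}\label{counter} Let $n\ge4$. There is a flat form on $\R^n$ with trivial nullity and rank $r$ that
\begin{itemize}
\item[(i)] is not of Cartan type, for each $n+2\le r\le d$,
\item[(ii)] is not of weak Cartan type, for each $n+2\le r\le d-3$.
\end{itemize}
\end{proposition}

\proof Use coordinates $(x,y)$ on $V^*=\R^4\times\R^{n-4}$. Let $\F_0\subset S^2\R^4\subset S^2V^*$ be the space of components in Example \ref{ex}. Given $\epsilon>0$ and $\omega_1,\ldots,\omega_m\in V^*$, the functional
$$
\ell(P)=\ell_0(P(x,0))+\epsilon\sum_jP(\omega_j)
$$
is positive, and its space of components is $\F=\F_0+\spa\{\omega_j\otimes\omega_j\}$. We always let the first $n-4$ points be a basis of $0\times\R^{n-4}$. They make the nullity trivial and, by themselves, give the rank $n+2$. Each further point raises the rank by at most one.

We prove $(i)$. Since the forms $\omega\otimes\omega$ span $S^2V^*$, every rank from $n+2$ to $d$ is attained. As $Z(I_0)=0$, the quartic
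$$
P=q_1^2+q_2^2+q_3^2+q_4^2-\delta|x|^4
$$
is nonnegative for some $\delta>0$. But $\ell_0(P)=-\delta\,\ell_0(|x|^4)<0$. Hence $\ell(P)<0$ for small $\epsilon$, and Lemma \ref{basic} applies.

For $(ii)$, set $J=\spa\{q_1,q_2,q_4\}$ and let $\Gamma\subset\R^4$ be its zero set. We have
$$
q_1+q_2=(x_1-x_4)(x_2+x_3),\qquad q_1-q_2=(x_1+x_4)(x_2-x_3).
$$
If $x_2^2\neq x_3^2$ at a point of $\Gamma$, then $x_1=x_4=0$ there, and $q_4=x_2^2+x_3^2\neq0$. This is impossible, so $p=x_2^2-x_3^2$ vanishes on $\Gamma$. On the other hand, $p\notin I_0$ since $\ell_0(p^2)=2$. Also, $\Gamma$ spans $\R^4$ because it contains the points
$$
(2,0,0,\pm1),\qquad(\sqrt2,\sqrt3,\sqrt3,\sqrt2),\qquad(\sqrt2,\sqrt3,-\sqrt3,-\sqrt2).
$$

Take all the $\omega_j$ in $\Gamma\times\R^{n-4}$. Then $\F$ annihilates $J$. So any $\omega$ with $\omega\otimes\omega\in\F$ lies in $\Gamma\times\R^{n-4}$ and satisfies $p(\omega)=0$. Since $\F_0$ does not annihilate $p$, the space $\F$ is not spanned by forms of rank one.

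It remains to see that the rank $d-3$ can be reached in this way. Let $\mathcal G$ be the span of $\F_0$ and of all $\omega\otimes\omega$ with $\omega\in\Gamma\times\R^{n-4}$. It contains $S^2\R^{n-4}$. It also contains the symmetric products of $\R^4$ with $\R^{n-4}$, because $\Gamma$ spans $\R^4$. Finally, $\omega\otimes\omega\notin\F_0$ for $0\neq\omega\in\Gamma$, so $\mathcal G\cap S^2\R^4$ has dimension at least seven. Hence $\mathcal G$ is the whole annihilator of $J$, whose dimension is $d-3$.\qed

This completes the proof of Theorem \ref{main}.

\section{Submanifolds of constant curvature}

Finally, we apply the above to isometric immersions. We denote by $\Q^N_c$ a space form of curvature $c$, and by $N_1^f$ the span of the values of the second fundamental form $\alpha_f$ of an immersion $f$.\vspace{1.5ex}

The first consequence is that Cartan's pointwise description persists with one more normal direction.

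\begin{corollary}\label{geom}
Let $f\colon M^n_c\to\Q^N_{\tilde c}$ be an isometric immersion of a manifold of constant curvature $c\le\tilde c$, and let $x\in M^n$.
\begin{itemize}
\item[(i)] If $c=\tilde c$ and $\dim N_1^f(x)\le n+1-\nu$, where $\nu$ is the index of relative nullity at $x$, then $\alpha_f(x)$ is of Cartan type.
\item[(ii)] If $c<\tilde c$ and $\dim N_1^f(x)\le n$, then $(\alpha_f,\sqrt{\tilde c-c}\,\<\,,\>)$ is of Cartan type at $x$. In particular, the metric and all shape operators at $x$ are linear combinations of the squares of the same $n+1$ linear forms.
\end{itemize}
\end{corollary}

\proof By the Gauss equation both forms are flat. Apply Proposition \ref{low}, in the first case to the quotient by the relative nullity.\qed

An algebraic solution of the Gauss equation need not come from a submanifold. To realize our counterexamples we use the Cartan--Janet theorem in the following form, which is what its proof in \cite[Chapter III, \S3]{BCG} gives. Let $M^n$ be real analytic and $p\ge n(n-1)/2$. Let $\alpha\colon T_xM\times T_xM\to\R^p$ be a symmetric solution of the Gauss equation at $x$ that is injective on $S^2H$ for some hyperplane $H\subset T_xM$. Then $\alpha$ is the second fundamental form at $x$ of an analytic isometric immersion of a neighborhood of $x$ into $\R^{n+p}$.

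\begin{theorem}
Let $n\ge4$. There are analytic isometric immersions $f$ and $g$ of an open subset of $\R^n$ with the following properties:
\begin{itemize}
\item[(i)] $f$ takes values in $\R^{n(n+1)/2}$ and has no shape operator of rank one at any point.
\item[(ii)] $g$ takes values in $\R^{2n+2}$ and has trivial relative nullity, and $\alpha_g$ is nowhere of weak Cartan type.
\end{itemize}
\end{theorem}

\proof With coordinates $(x,y)$ on $\R^4\times\R^{n-4}$, define
$$
\ell(P)=\ell_0\Big(2^{4-n}\sum_{\sigma\in\{\pm1\}^{n-4}}P(x,|x|\sigma)\Big).
$$
The terms of odd degree in $y$ cancel in the sum, so the argument of $\ell_0$ is a quartic in $x$. For a quadric $p=p_0(x)+\sum_jy_jL_j(x)+\sum_{i\le j}c_{ij}y_iy_j$ we obtain
$$
\ell(p^2)=\ell_0\Big(\big(p_0+|x|^2\sum_jc_{jj}\big)^2+|x|^2\sum_jL_j^2+|x|^4\sum_{i<j}c_{ij}^2\Big).
$$
Hence $\ell$ is positive, and its kernel is
$$
I=I_0\oplus\spa\{y_j^2-|x|^2:1\le j\le n-4\}.
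$$
Thus the corresponding flat form $\alpha$ has rank $d-n=n(n-1)/2$, and $Z(I)=0$.

Let $\omega$ be the point $x=(0,0,0,1)$, $y=(1,\ldots,1)$. The differentials at $\omega$ of the above generators of $I$ are
$$
-dx_3,\quad-dx_2,\quad dx_1,\quad-8\,dx_4,\quad 2\,dy_j-2\,dx_4,
$$
and they are linearly independent. A quadric lies in $S^2(\ker\omega)$ only if its differential vanishes at $\omega$. Therefore $\alpha$ is injective on $S^2(\ker\omega)$. By the Cartan--Janet theorem, $\alpha$ is the second fundamental form at the origin of an analytic isometric immersion $f$ of an open subset of $\R^n$ into $\R^d$.

Near the origin $\alpha_f\colon S^2\R^n\to\R^{d-n}$ remains surjective, and so its kernel varies continuously. By compactness of the unit sphere, that kernel has no nontrivial common zero at nearby points. Now $(i)$ follows from Lemma \ref{basic}.

For $(ii)$, let $f_0$ be the immersion in $\R^{10}$ just obtained for $n=4$. After shrinking its domain, it has trivial relative nullity. Let $g$ be the product of $f_0$ with $n-4$ circles in $\R^2$. Its shape operators are block diagonal. Hence those of rank one come from the circles, and they span only $n-4$ of the $n+2$ dimensions.\qed

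By part $(ii)$, the bound in Corollary \ref{geom}$(i)$ is optimal for submanifolds and not only for bilinear forms.

\end{document}
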